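\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\def\Id{\text{\rm Id}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\begin{document}

\title[Almost Lipschitz Linearization with Nonuniform Dichotomy]
{Almost Lipschitz Linearization of Nonautonomous Differential Equations with a Nonuniform Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $C^{1,1}$ differential equations whose linear part has a nonuniform strong exponential dichotomy. If the spectrum lies within a small distance $w$ of a finite set of nonzero numbers, we construct a linearization that is differentiable at $0$ and, together with its inverse, H\"older continuous with every exponent below $1-Kw$. Resonances are allowed, and the order of the loss $Kw$ is optimal. In the autonomous case, every $C^{1,1}$ hyperbolic saddle of a flow or a diffeomorphism has a linearization that is differentiable at $0$ and has modulus of continuity $s|\ln s|^K$ in both directions. For spectral intervals of arbitrary width, we determine exactly which spectra guarantee a simultaneously differentiable and H\"older linearization.
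\end{abstract}

\maketitle

{\footnotesize \sc Keywords:}
Nonautonomous differential equation; nonuniform strong exponential dichotomy; H\"older linearization; resonance; spectral bound.

{\footnotesize \sc MSC (2020):} 37C60; 37C15; 37D25.

\section{Introduction}

The linearization problem asks how regular a change of variables can be if it turns a dynamical system near an equilibrium into its linear part. At a hyperbolic equilibrium the Hartman--Grobman theorem always provides a homeomorphism. Smooth conjugacies are obtained under non-resonance conditions, of high order in Sternberg's theorem \cite{Ste} and of order two in Belitskii's $C^1$ theorem \cite{Bel} (see \cite{ZLZ2} for a discussion of the latter and a proof for $C^2$ systems). A resonant example of Hartman \cite{Har} shows that such conditions cannot be dropped. Recent sharp results in the plane can be found in \cite{TL}.

In the presence of resonances two weaker properties have been studied. The first, differentiability at the equilibrium, was claimed by van Strien \cite{vS} and proved in \cite{GHR} for $C^\infty$ maps and in \cite{ZLZ} for maps with a H\"older derivative. The second is H\"older continuity with an exponent close to $1$. Rayskin \cite{Ray} obtained every exponent $\alpha<1$ for Hartman's example, and Tan \cite{Tan} did so for $C^{1,1}$ maps under additional spectral inequalities. For arbitrary hyperbolic spectra, Zhang and Zhang \cite{ZZ} reached each prescribed $\alpha<1$ for $C^\infty$ maps, on a neighborhood that may depend on $\alpha$. Conjugacies with logarithmic terms were constructed in \cite{BN} for smooth maps and in \cite{KL} for analytic contractions, in both cases with a semisimple linear part. These results for general spectra need much more smoothness than $C^{1,1}$.

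We are concerned with the nonautonomous equation
\begin{equation}\label{nl}
x'=A(t)x+f(t,x),\qquad x\in\R^d,
\end{equation}
and its linear part
\begin{equation}\label{lin}
x'=A(t)x,
\end{equation}
where $A$, $f$ and $D_xf$ are continuous. Following Palmer \cite{Pal}, by a \emph{linearization} we mean a continuous map $H:\R\times\R^d\to\R^d$ with $H(t,0)=0$ that takes solutions of \eqref{nl} to solutions of \eqref{lin} and for which each $H(t,\cdot)$ is a homeomorphism. Its inverse is denoted by $G(t,\cdot)$.

Suppose that \eqref{lin} has a nonuniform strong exponential dichotomy, with spectral intervals $[a_i,b_i]$, $1\le i\le r$, of which the first $k$ are negative. Dragi\v cevi\'c, Zhang and Zhang \cite[Theorem 1]{DZZ} proved that, for small $C^{1,1}$ perturbations $f$, there is a linearization that is differentiable at $0$ and $\alpha$-H\"older near $0$, provided that
\begin{equation}\label{old1}
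b_i-a_i<-b_k\quad(i\le k),\qquad b_j-a_j<a_{k+1}\quad(j>k)
\end{equation}
and
\begin{equation}\label{old2}
\alpha<\min\Big\{1,\ \frac{a_{k+1}-b_k}{\max\{|a_1|,|b_r|\}}\Big\}.
\end{equation}
(Our $a_i,b_i$ are the logarithms of theirs.) See \cite{BDZ} for an extension to general growth rates.

In this paper we improve both \eqref{old2} and \eqref{old1}.
\begin{itemize}
\item If the spectrum lies within a small distance $w$ of fixed nonzero numbers, then \eqref{old2} can be replaced by $\alpha<1-Kw$ (Theorem \ref{main}). For the spectrum $\{-100,-1,1,100\}$, for instance, \eqref{old2} gives $\alpha<1/50$, while we obtain every $\alpha<1$.
\item In the autonomous case a single conjugacy is differentiable at $0$ and has modulus of continuity $s|\ln s|^K$ in both directions (Theorem \ref{aut}). Compared with \cite{ZZ}, the smoothness is lowered from $C^\infty$ to $C^{1,1}$, and the conjugacy and its domain do not depend on $\alpha$.
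\item Condition \eqref{old1} can be weakened to
\begin{equation}\label{new1}
b_i-a_i<-b_i\quad(i\le k),\qquad b_j-a_j<a_j\quad(j>k),
\end{equation}
and \eqref{new1} is necessary for a statement of this kind (Theorem \ref{wide} and Example 1).
\end{itemize}
Condition \eqref{new1} itself is not new. As reported in \cite[Section 1]{LXZZ}, a preprint of Lu, Xia and Zhang obtains differentiability at the fixed point for maps of Banach spaces under this condition, and shows that it is almost sharp there. What we add is the simultaneous H\"older estimate for \eqref{nl}, and necessity in finite dimensions, including the case of equality. We do not determine the best constant $K$, nor the best exponent for a given spectrum with wide intervals.

The proof of Theorem \ref{main} has two parts. First we split the unknown conjugacy into mixed differences indexed by intervals of spectral blocks, and solve for each of them at its own exponential rate. Splitting along spectral subspaces goes back to Belitskii \cite{Bel}, but here these subspaces need not be invariant under \eqref{nl}. The result is an almost Lipschitz semi-conjugacy, which we do not know to be injective. We then smooth it at a very small scale near the point where an orbit passes the origin, and average along the orbit. This gives a homeomorphism with a modulus of the same type.

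The paper is organized as follows. Section 2 recalls the spectrum and normalizes the equation. Section 3 contains the main theorem and its autonomous version, and Section 4 proves the lemma on which they rest. Wide spectral intervals are treated in Section 5, and Section 6 gives the examples showing sharpness.

\section{Dichotomies and spectrum}

Let $T(t,s)$ be the evolution family of \eqref{lin}. By \cite[Lemma 1]{DZZ}, equation \eqref{lin} has a nonuniform strong exponential dichotomy exactly when it has an exponential dichotomy and exponentially bounded growth, with uniform constants, with respect to norms $\|\cdot\|_t$ satisfying
\begin{equation}\label{norms}
\|x\|\le\|x\|_t\le C_0e^{\epsilon|t|}\|x\|
\end{equation}
for some $C_0>0$ and $\epsilon\ge0$. We fix such norms. The spectrum $\Sigma$ is the set of $\mu\in\R$ for which $e^{-\mu(t-s)}T(t,s)$ has no dichotomy with respect to them. By \cite[Lemma 2 and Proposition 1]{DZZ} (see \cite{SS} for the uniform case),
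\[
\Sigma=\bigcup_{i=1}^r[a_i,b_i],\qquad a_1\le b_1<\dots\le b_k<0<a_{k+1}\le\dots<a_r\le b_r .
\]
The differences of the dichotomy projections of consecutive gaps are complementary invariant projections $P_1(t),\dots,P_r(t)$. For every $\kappa>0$ there is $M$ such that
\begin{equation}\label{split}
\|T(t,s)P_i(s)x\|_t\le
\begin{cases}
Me^{(b_i+\kappa)(t-s)}\|x\|_s,&t\ge s,\\
Me^{(a_i-\kappa)(t-s)}\|x\|_s,&t\le s.
\end{cases}
\end{equation}
We assume that, for all $t,x,y$,
\begin{description}
\item[(F1)] $f(t,0)=0$ and $D_xf(t,0)=0$;
\item[(F2)] $\|D_xf(t,x)\|\le\eta e^{-\epsilon|t|}$;
\item[(F3)] $\|D_xf(t,x)-D_xf(t,y)\|\le Be^{-\epsilon|t|}\|x-y\|$.
\end{description}
Here $B$ is arbitrary and $\eta$ will be small. In \cite{DZZ} the stronger weights $e^{-3\epsilon|t|}$ and $e^{-4\epsilon|t|}$ are required.

From now on $|\cdot|$ is the Euclidean norm, and we often write $f(x)$ and $Df(x)$ without the time variable.

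\begin{lemma}\label{normal}
Assume \eqref{split} and {\bf (F1)}--{\bf (F3)}, and let $\kappa>0$. There is a $C^1$ linear change of variables $x\mapsto S(t)x$, with $|S(t)x|$ uniformly equivalent to $\|x\|_t$, after which $\R^d=E_1\oplus\dots\oplus E_r$ is an orthogonal sum, $A(t)={\rm diag}(A_1(t),\dots,A_r(t))$, and
\begin{gather}
(a_i-\kappa)|x|^2\le\langle A_i(t)x,x\rangle\le(b_i+\kappa)|x|^2,\qquad x\in E_i,\label{N1}\\
|Df(x)|\le\eta,\qquad|Df(x)-Df(y)|\le\eta|x-y|.\label{N2}
\end{gather}
The new $\eta$ is a fixed multiple of the old one.
\end{lemma}

\begin{proof}
For $n\in\Z$ choose a Euclidean norm $|\cdot|_n$ that is $\sqrt d$-equivalent to $\|\cdot\|_n$. Let $\psi_i$ be a $C^1$ function whose derivative increases from $a_i-\kappa$ to $b_i+\kappa$ on $[-1,1]$ and is constant on either side. For a solution $x(\cdot)$ of \eqref{lin} in the range of $P_i$, put
\[
Q_i(t)=\sum_{n\in\Z}|x(n)|_n^2\,e^{-2\psi_i(n-t)}.
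\]
By \eqref{split} with $\kappa/2$, this quadratic form in $x(t)$ is uniformly equivalent to $\|x(t)\|_t^2$. Moreover $2(a_i-\kappa)Q_i\le Q_i'\le2(b_i+\kappa)Q_i$. Apply the Gram--Schmidt process for $Q_i(t)$ to a basis of such solutions. In the resulting $C^1$ frames \eqref{N1} holds. By \eqref{norms}, conditions {\bf (F2)} and {\bf (F3)} become uniform bounds. Finally, a dilation of $\R^d$ makes the Lipschitz constant of $Df$ as small as we wish and does not change $\sup|Df|$.
\end{proof}

We call such a system \emph{normalized}, and write $x_i$ for the component of $x$ in $E_i$. By {\bf (F1)} and \eqref{N2},
\begin{equation}\label{diff}
\begin{gathered}
|f(y+z)-f(y)|\le\eta\min\{1,|y|+|z|\}\,|z|,\\
|f(y+z)-f(y)-f(\tilde y+z)+f(\tilde y)|\le\eta\min\{2|z|,\ 2|y-\tilde y|,\ |z||y-\tilde y|\}.
\end{gathered}
\end{equation}
For normalized systems, the constants in $\lesssim$ and $O(\cdot)$ do not depend on time, on the points considered, or on $\eta$.

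\section{Simultaneously differentiable and almost Lipschitz linearization}

Our main result is the following. We write $V_t=\{x:\|x\|_t\le\delta\}$.

\begin{theorem}\label{main}
Let $\lambda_1<\dots<\lambda_k<0<\lambda_{k+1}<\dots<\lambda_r$, where $1\le k<r$. There are $K\ge1$ and $w_0\in(0,1/K)$, depending only on $d$ and the $\lambda_i$, with the following property. Let $0\le w\le w_0$ and put
\[
\Lambda(\tau)=(1+\tau)^de^{w\tau},\qquad\omega(s)=s^{1-Kw}(1+|\ln s|)^K.
\]
Suppose that there are nonzero complementary invariant projections $P_i(t)$ with
\begin{equation}\label{hyp}
\|T(t,s)P_i(s)x\|_t\le M\Lambda(|t-s|)e^{\lambda_i(t-s)}\|x\|_s,\qquad t,s\in\R,
\end{equation}
and that $f$ satisfies {\bf (F1)}--{\bf (F3)} with $\eta$ small enough. Then \eqref{nl} has a linearization $H$, and there are $\delta,C>0$, such that for $\Phi=H$ and $\Phi=G$, all $t\in\R$ and all $x,y\in V_t$,
\begin{itemize}
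\item[{\bf(A1)}] $\|\Phi(t,x)-x\|_t\le C\|x\|_t\,\omega(\|x\|_t)$;
\item[{\bf(A2)}] $\|\Phi(t,x)-\Phi(t,y)\|_t\le C\,\omega(\|x-y\|_t)$.
\end{itemize}
\end{theorem}

Before the proof, let us compare this with \cite{DZZ}. Suppose that $w<w_0$ and that $\Sigma$ is covered by the intervals $[\lambda_i-w,\lambda_i+w]$, each of which meets $\Sigma$. By \eqref{split}, condition \eqref{hyp} holds with any slightly larger $w$. Hence, for every $\alpha\in(0,1-Kw)$ and $\eta$ small, \eqref{norms} gives
\[
\|\Phi(t,x)-x\|\le C'e^{(1+\alpha)\epsilon|t|}\|x\|^{1+\alpha},\qquad
\|\Phi(t,x)-\Phi(t,y)\|\le C'e^{\alpha\epsilon|t|}\|x-y\|^\alpha
\]
for $\|x\|,\|y\|\le\delta C_0^{-1}e^{-\epsilon|t|}$. In particular, if $\Sigma$ is finite, every $\alpha<1$ is allowed in both estimates. Example 2 shows that $\alpha=1$ is impossible in general and that the loss must be of order $w$.

Let $\gamma$ be the smallest nonzero number among all $|\lambda_i-\lambda_j|$ and $|\lambda_i+\lambda_j-\lambda_m|$. Note that $\gamma\le\min|\lambda_i|$. Take $w_0\le\gamma/4$ and apply Lemma \ref{normal} with $a_i=\lambda_i-w$, $b_i=\lambda_i+w$ and $\kappa=\gamma/4$. We may then assume that the system is normalized, that \eqref{hyp} holds in the Euclidean norm, and that
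\begin{equation}\label{mono}
\big|\langle A_i(t)x,x\rangle-\lambda_i|x|^2\big|\le\tfrac\gamma2|x|^2,\qquad x\in E_i .
\end{equation}
The function $\Lambda$ is increasing, $\Lambda(\tau+\tau')\le\Lambda(\tau)\Lambda(\tau')$, and $\tau\le\Lambda(\tau)$. We fix a smooth nonincreasing function $\chi_0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{semi}
There are $c,\delta_1\in(0,1)$ and $q\ge1$, depending only on $d$ and the $\lambda_i$, such that the following holds for $w_0$ and $\eta$ small. Put $\Theta(s)=\Lambda(\ln^+(1/s))^q$. There is a continuous map $G_0(t,x)=x+g(t,x)$, defined for $t\in\R$ and $|x|\le\delta_1$, such that
\begin{itemize}
\item[(i)] if $x(\cdot)$ solves \eqref{lin}, then $G_0(\tau,x(\tau))$ solves \eqref{nl} on any interval on which $|x(\tau)|\le\delta_1$;
\item[(ii)] $|g(t,x)|\lesssim|x|^2\Theta(|x|)$;
\item[(iii)] $|g(t,x)-g(t,\tilde x)|\lesssim R^c|x-\tilde x|\,\Theta(|x-\tilde x|)$ for $|x|,|\tilde x|\le R\le\delta_1$.
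\end{itemize}
\end{lemma}

The lemma is proved in Section 4.

\begin{proof}[Proof of Theorem \ref{main}]
The function $\Theta$ is strictly decreasing on $(0,1]$ and tends to $\infty$ at $0$. With $\beta=2qw_0$ it satisfies
\begin{equation}\label{Theta}
\Theta(ss')\le\Theta(s)\Theta(s'),\qquad\Theta(s)\lesssim s^{-\beta}\quad(s\le1).
\end{equation}
In particular $s\Theta(s)\lesssim s'\Theta(s')$ for $s\le s'\le1$ if $\beta\le1$. Put
\[
L=\max|\lambda_i|+\gamma,\qquad L_1=4L/\gamma,\qquad m_*=18/c .
\]
We take $w_0$ so small that
\begin{equation}\label{beta}
8\beta(L_1+2)\le c,\qquad(L_1+1)m_*\beta<1 .
\end{equation}
For small $\eta$, the distance between two solutions of \eqref{nl}, or of \eqref{lin}, changes by a factor of at most $e^{L|t-\tau|}$ between the times $t$ and $\tau$.

\smallskip
\emph{Step 1: passing solutions.}
Write $y=y_-+y_+$ for the stable and unstable components, and put $Q(y)=|y_+|^2-|y_-|^2$. Let $y(\cdot)$ be a solution of either equation, or a difference of two solutions. By \eqref{mono} and \eqref{N2},
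\begin{equation}\label{lyap}
\frac d{d\tau}Q(y(\tau))\ge\frac\gamma2|y(\tau)|^2 .
\end{equation}
Also, $|y_+|$ grows at a rate of at least $\gamma/4$ where $Q\ge0$, and $|y_-|$ decays at a rate of at least $\gamma/4$ where $Q\le0$.

Call a nonzero solution \emph{passing} if $Q(y(\sigma))=0$ for some $\sigma$. This $\sigma$ is unique. We call it the \emph{passing time}, and call $\rho=|y(\sigma)|$ the \emph{depth}. Then
\begin{equation}\label{decay}
|y(\tau)|\le\sqrt2\,e^{-\gamma|t-\tau|/4}|y(t)|\qquad\text{for $\tau$ between $t$ and $\sigma$.}
\end{equation}
A non-passing solution tends to $0$ as $\tau\to+\infty$ or as $\tau\to-\infty$. The difference of two solutions that tend to $0$ at $+\infty$ satisfies $Q\le0$ at all times. At any fixed time these solutions therefore lie on a Lipschitz graph over the stable subspace. The same holds at $-\infty$ with the unstable subspace. So the initial values of passing solutions form a dense set, which is open by \eqref{lyap}.

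Suppose that $Q(y_0)=0$ and $|y_0|=\rho>0$, and fix $\sigma$. For solutions starting near $y_0$ at time $\sigma$, and for $|\tau-\sigma|\le1$, the function $Q(y(\tau))$ has $\tau$-derivative $\gtrsim\rho^2$ and is $O(\rho)$-Lipschitz in the initial value. Hence there is a constant $c_1\in(0,1)$ with the following property. Every solution starting at time $\sigma$ in the ball $\cB(y_0,c_1\rho)$ is passing, its passing time is within $1$ of $\sigma$, and this time is an $O(1/\rho)$-Lipschitz function of the initial value.

\smallskip
\emph{Step 2: smoothing.}
For $0<\rho<1$ define $\ell(\rho)$ by
\[
\Theta(\ell(\rho))=\rho^{-c/2}.
\]
By \eqref{Theta} and \eqref{beta}, $\ell(\rho)\lesssim\rho^{4(L_1+2)}$. Differentiating the definition gives $0\le\ell'(\rho)\lesssim\ell(\rho)(1+|\ln\ell(\rho)|)/\rho\lesssim1$. Let $\theta_d$ be a smooth radial probability density supported in the unit ball of $\R^d$. For small $x\ne0$ put
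\[
\tilde g(t,x)=\int g\big(t,x+\ell(|x|)z\big)\,\theta_d(z)\,dz,\qquad\tilde g(t,0)=0 .
\]
The derivatives of such an average with respect to its center and its radius are bounded by a constant times the oscillation of $g$ on the ball, divided by the radius. So Lemma \ref{semi}(iii) gives
\begin{equation}\label{moll}
|\tilde g(t,x)-g(t,x)|\lesssim\ell(|x|)^{1/2},\qquad
|D_x\tilde g(t,x)|\lesssim|x|^c\Theta(\ell(|x|))=|x|^{c/2}.
\end{equation}
Put $\Gamma(t,x)=x+\chi_0(|x|/\delta_2)\tilde g(t,x)$. If $\delta_2$ is small, $\Gamma(t,\cdot)$ is a homeomorphism of $\R^d$ with inverse $\Psi(t,\cdot)$, and both $\Gamma-\Id$ and $\Psi-\Id$ are $\eta$-Lipschitz in $x$.

\smallskip
\emph{Step 3: definition of $H$ on passing solutions.}
Let $\theta_1$ be a smooth probability density supported in $[-1,1]$. For a solution $y$ of \eqref{nl} with passing time $\sigma$ and depth $\rho$, put
\begin{equation}\label{defH}
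H(t,y(t))=\int\theta_1(\tau-\sigma)\,T(t,\tau)\Psi(\tau,y(\tau))\,d\tau .
\end{equation}
As a function of $t$ this is a solution of \eqref{lin}, which we denote by $Hy$.

Let $\phi$ be the flow of \eqref{nl}. For $|t-\tau|\le2$, the map $z\mapsto T(t,\tau)\Psi(\tau,\phi(\tau,t;z))-z$ vanishes at $0$ and is $O(\eta)$-Lipschitz. Hence
\begin{equation}\label{near}
|H(t,y(t))-y(t)|\lesssim\eta|y(t)|\qquad\text{for }|t-\sigma|\le1 .
\end{equation}
Combining this with the Lipschitz bound for the passing time, we get
\begin{equation}\label{bilip}
H(\sigma,\cdot)-\Id\ \text{ is $O(\eta)$-Lipschitz on }\cB(y(\sigma),c_1\rho).
\end{equation}

We claim that $H$ is a bijection from the passing solutions of \eqref{nl} onto those of \eqref{lin}. By \eqref{near} and Step 1, $Hy$ is passing, with passing time $\sigma+O(\eta)$. If $Hy=H\tilde y$, the passing times of $y$ and $\tilde y$ therefore differ by $O(\eta)$. Then \eqref{near} gives $|\tilde y(\sigma)-y(\sigma)|\lesssim\eta\rho$, and \eqref{bilip} gives $y=\tilde y$. Next, by \eqref{near}, \eqref{bilip} and the contraction principle, $y(\sigma)$ belongs to the image of $\cB(y(\sigma),c_1\rho)$ under $H(\sigma,\cdot)$. Here $\sigma$ is an arbitrary time and $y(\sigma)$ is an arbitrary nonzero point with $Q=0$. This proves the claim.

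\smallskip
\emph{Step 4: comparison with $G_0$.}
We show that there are $\delta_3,C_1>0$ such that, if $y$ is passing with depth $\rho$, $|y(t)|\le\delta_3$ and $x=Hy$, then
\begin{equation}\label{close}
|x(t)|\lesssim|y(t)|,\qquad|G_0(t,x(t))-y(t)|\lesssim\ell(C_1\rho)^{1/4}\lesssim\rho^2 .
\end{equation}
For $|\tau-\sigma|\le1$, let $x^\tau$ be the solution of \eqref{lin} with $x^\tau(\tau)=\Psi(\tau,y(\tau))$. Choose $C_1$ so that all $x^\tau$ are bounded by $C_1\rho$ on $[\sigma-1,\sigma+1]$, and put $e_0=\ell(C_1\rho)^{1/2}$. By \eqref{moll}, $G_0-\Gamma=O(e_0)$ on the ball of radius $C_1\rho$. Thus the solution $G_0(\cdot,x^\tau(\cdot))$ of \eqref{nl} is $O(e_0)$-close to $y$ at time $\tau$, and hence at time $\sigma$. It follows that $\Gamma(\sigma,x^\tau(\sigma))=y(\sigma)+O(e_0)$, that is,
\[
x^\tau(\sigma)=\Psi(\sigma,y(\sigma))+O(e_0).
\]
By \eqref{defH}, $x(\sigma)$ is an average of these points. Therefore $G_0(\sigma,x(\sigma))=y(\sigma)+O(e_0)$.

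Now let $\tau$ move from $\sigma$ to $t$. By \eqref{decay}, $|t-\sigma|\le(4/\gamma)\ln(1/\rho)$. As long as $x(\tau)$ stays in a fixed small ball on which $|g(\tau,x)|\le|x|/2$, Lemma \ref{semi}(i) gives
\[
|G_0(\tau,x(\tau))-y(\tau)|\lesssim\rho^{-L_1}e_0\lesssim\ell(C_1\rho)^{1/4}\lesssim\rho^2 .
\]
This implies $|x(\tau)|\lesssim|y(\tau)|\lesssim\delta_3$. For small $\delta_3$, the solution $x(\tau)$ therefore never leaves that ball, and \eqref{close} follows. Together with Lemma \ref{semi}(ii) it gives
\begin{equation}\label{tangent}
|H(t,y(t))-y(t)|\lesssim|y(t)|^2\,\Theta(|y(t)|).
\end{equation}

\smallskip
\emph{Step 5: the two-sided estimate.}
Let $y\ne\tilde y$ be passing solutions with depths $\rho\ge\tilde\rho$ and with $|y(t)|,|\tilde y(t)|\le\delta_4$, where $\delta_4$ is much smaller than $\delta_3$. Put $x=Hy$ and $\tilde x=H\tilde y$. Let $D^+(\tau)$ be the larger and $D^-(\tau)$ the smaller of $|x(\tau)-\tilde x(\tau)|$ and $|y(\tau)-\tilde y(\tau)|$. Put
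\[
D=D^+(t),\qquad R=\Theta(D)^{-m_*}.
\]
Both numbers are small when $\delta_4$ is small. By \eqref{Theta} and \eqref{beta} we may assume that $R^{-L_1}D\le c_1R$. We shall find a time $\tau$ such that
\begin{equation}\label{goal}
|\tau-t|\le(4/\gamma)\ln(1/R),\qquad D^-(\tau)\ge\tfrac12D^+(\tau).
\end{equation}
The first inequality implies that $R^{L_1}D\le D^+(\tau)\le R^{-L_1}D\le c_1R$.

Suppose first that $\rho\ge R$, and let $\tau$ be the passing time of $y$. The first inequality in \eqref{goal} follows from \eqref{decay}. Hence $\tilde y(\tau)\in\cB(y(\tau),c_1\rho)$, and the second follows from \eqref{bilip}.

Suppose now that $\rho<R$. By \eqref{decay} there is a time $\tau$ that satisfies the first inequality in \eqref{goal} and $|y(\tau)|\le R$. Then $|\tilde y(\tau)|\le2R\le\delta_3$, so \eqref{close} applies to both solutions at time $\tau$. For small $D$,
\[
\Theta(\ell(C_1R))=C_1^{-c/2}\Theta(D)^9\ge\Theta(D)^8\ge\Theta(D^8).
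\]
Hence $\ell(C_1R)^{1/4}\le D^2$. By \eqref{close} and Lemma \ref{semi}(iii),
\[
\big|(y-\tilde y)(\tau)-(x-\tilde x)(\tau)\big|\lesssim R^cD^+(\tau)\Theta(D^+(\tau))+D^2 .
\]
Here
\[
\Theta(D^+(\tau))\le\Theta(D)\Theta(R^{L_1})\lesssim R^{-1/m_*-L_1\beta}\le R^{-c/2},
\]
and $D^2\le DR^{-L_1}D^+(\tau)\le RD^+(\tau)$. So the difference above is $O(R^{c/2})D^+(\tau)$, and \eqref{goal} holds in this case too.

Going back from $\tau$ to $t$, we get $D^-(t)\ge\frac12R^{2L_1}D$. Since $\Theta$ is decreasing,
\begin{equation}\label{twosided}
D^+(t)\le2D^-(t)\,\Theta(D^-(t))^{2m_*L_1}\le2\,\omega(D^-(t)),
\end{equation}
where $K=2m_*L_1qd$. We decrease $w_0$, if necessary, so that $Kw_0<1$.

\smallskip
\emph{Step 6: extension to all solutions.}
By density and \eqref{twosided}, $H(t,\cdot)$ extends continuously to the ball of radius $\delta_4$, and \eqref{tangent} and \eqref{twosided} remain true. Every non-passing solution enters the interior of this ball. Since $H$ intertwines the two flows on a dense set, it extends continuously to $\R\times\R^d$ and takes solutions to solutions.

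By \eqref{tangent}, a nonzero solution that tends to $0$ in one time direction is mapped to a nonzero solution that tends to $0$ in the same direction. Two non-passing solutions with the same image are therefore both small at some common time, and they coincide by \eqref{twosided}. Together with Step 3, this shows that $H(t,\cdot)$ is injective.

By \eqref{tangent} and Brouwer's theorem, the image of the ball of radius $\delta_4$ contains the ball of radius $\delta_4/2$. Every non-passing solution of \eqref{lin} enters the latter ball. Together with Step 3, this shows that $H(t,\cdot)$ is onto. By invariance of domain it is a homeomorphism. Finally, \eqref{tangent} and \eqref{twosided} give {\bf (A1)} and {\bf (A2)} for both $H$ and $G$.
\end{proof}

We record two features of the construction, here and in Section 4. It applies without change when $A$ is only piecewise continuous. It also respects symmetries, because every cut-off function and kernel used depends on $x$ only through the norms $|x_i|$. Thus, if a normalized system is invariant under $(t,x)\mapsto(t+t_*,Ux)$, with $U$ orthogonal and block diagonal, then
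\begin{equation}\label{sym}
H(t+t_*,Ux)=UH(t,x).
\end{equation}

\begin{theorem}\label{aut}
Let $0$ be a hyperbolic saddle of a $C^{1,1}$ vector field, or of a $C^{1,1}$ local diffeomorphism, in $\R^d$. Then there are a constant $K$, depending only on the linear part, and a local homeomorphism $h$ conjugating the system to its linear part, such that for $\Phi=h$ and $\Phi=h^{-1}$ and all $x,y$ near $0$,
\begin{itemize}
\item[{\bf(B1)}] $|\Phi(x)-x|\le C|x|^2\big|\ln|x|\big|^K$;
\item[{\bf(B2)}] $|\Phi(x)-\Phi(y)|\le C|x-y|\,\big|\ln|x-y|\big|^K$.
\end{itemize}
In particular, $h$ and $h^{-1}$ are differentiable at $0$ and $\alpha$-H\"older for all $\alpha<1$ on one and the same neighborhood.
\end{theorem}

Sinks and sources are omitted because they are $C^1$ linearizable \cite{Har}.

\begin{proof}
Cut off the nonlinearity $f$ in a small ball and dilate this ball to unit size. Then \eqref{N2} holds with $\eta$ as small as we wish.

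For a vector field $Ax+f(x)$, let the $\lambda_i$ be the distinct real parts of the eigenvalues. In a suitable basis $A$ is block diagonal and satisfies \eqref{mono}, and \eqref{hyp} holds with $w=0$. By \eqref{sym}, the linearization of Theorem \ref{main} does not depend on $t$.

For a diffeomorphism $F=A_0+f$, let the $e^{\lambda_i}$ be the distinct moduli of the eigenvalues. In a suitable basis, the polar decomposition $A_0=Ue^{S}$ is block diagonal and the symmetric matrix $S$ satisfies \eqref{mono}. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The isotopy
\[
F_t(x)=e^{tS}\big(x+\vartheta(t)A_0^{-1}f(x)\big),\qquad0\le t\le1,
\]
joins $\Id$ to $U^{-1}F$. It is the flow of
\[
x'=Sx+\vartheta'(t)e^{tS}A_0^{-1}f(F_t^{-1}(x)).
\]
Extend this equation to $t\in\R$ so that it is invariant under $(t,x)\mapsto(t+1,U^{-1}x)$. The resulting system is normalized. Since $T(n,0)=U^{-n}A_0^n$, condition \eqref{hyp} holds with $w=0$. Let $H$ be the linearization of Theorem \ref{main} and put $h=H(0,\cdot)$. By \eqref{sym},
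\[
U^{-1}h(F(x))=H(1,F_1(x))=e^Sh(x),
\]
that is, $h\circ F=A_0h$.
\end{proof}

\section{Proof of Lemma \ref{semi}}

In this section $n,n',n''$ denote positive integers that depend only on the $\lambda_i$ and may increase from one occurrence to the next. Only finitely many occur, and $w_0$ is chosen so that $nw_0\le\frac14\min\{1,\gamma\}$ for all of them.

Put $x_{[i,j]}=x_i+\dots+x_j$, which is $0$ if $i>j$, and define $E_{[i,j]}$ accordingly. Let
\[
\cB=\{x:\max_m|x_m|<2\},\qquad\chi(x)=\prod_m\chi_0(|x_m|),\qquad N_m(x)=\ln(4/|x_m|).
\]

\smallskip
\emph{Step 1: the decomposition.}
We look for $G_0$ on $\R\times\cB$ in the form
\begin{equation}\label{ansatz}
G_0(t,x)=x+\sum_{i\le j}g_{ij}(t,x_{[i,j]}),
\end{equation}
where $g_{ij}$ is defined on $\cB\cap E_{[i,j]}$ and vanishes if $x_i=0$ or $x_j=0$. The restriction of $G_0$ to $E_{[i,j]}$ then involves only the subintervals of $[i,j]$. For $x\in\cB\cap E_{[i,j]}$ write, omitting $t$,
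\[
y=G_0(x),\quad y^a=G_0(x_{[i+1,j]}),\quad y^b=G_0(x_{[i,j-1]}),\quad y^c=G_0(x_{[i+1,j-1]}),
\]
and put
\[
\varphi_{ij}=f(y)-f(y^a)-f(y^b)+f(y^c).
\]
We have $y=\bar y+g_{ij}$, where $\bar y=y^a+y^b-y^c$ if $i<j$ and $\bar y=x$ if $i=j$. The sum of all $\varphi_{ij}(t,x_{[i,j]})$ telescopes to $f(t,G_0(t,x))$. Since $\chi=1$ on the unit ball, assertion (i) will follow if, along every solution $x(\cdot)$ of \eqref{lin} in $\cB\cap E_{[i,j]}$, the function $z(\tau)=g_{ij}(\tau,x(\tau))$ satisfies
\begin{equation}\label{eqz}
z'=A(\tau)z+\chi\varphi_{ij}.
\end{equation}
If $x_i=0$ or $x_j=0$, then $z=0$ gives $\varphi_{ij}=0$ and solves \eqref{eqz}.

We construct the $g_{ij}$ by induction on $j-i$, so that $y^a,y^b,y^c$ and $\bar y$ are already known. We prove two estimates along the way. The first is that $g_{ij}$ is continuous and
\begin{equation}\label{size}
|g_{ij}(t,x)|\lesssim\eta\,|x_i||x_j|\,\Lambda(N_i+N_j)^n .
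\end{equation}
To state the second, put
\[
p_+(x)=\max_{m>k}|x_m|^{1/\lambda_m},\qquad p_-(x)=\max_{m\le k}|x_m|^{1/|\lambda_m|}.
\]
For $i\le l\le j$, let $\nu=\lambda_i+\lambda_j-\lambda_l$ if this number is nonzero, and $\nu=\gamma/2$ otherwise. For $x\in E_{[i,j]}$ put
\[
\Omega=\Omega^l_{ij}(x)=\begin{cases}p_+(x)^{\nu},&\nu>0,\\ p_-(x)^{-\nu},&\nu<0.\end{cases}
\]
The second estimate concerns the set where $x_m\ne0$ for all $m\in[i,j]$. On this set $g_{ij}(t,\cdot)$ is $C^1$, and its partial derivative $\partial_l$ along $E_l$ satisfies
\begin{equation}\label{der}
|\partial_lg_{ij}(t,x)|\lesssim\eta\,\Omega^l_{ij}(x)\,\Lambda(N)^n,\qquad N=N_i+\dots+N_j .
\end{equation}

We may assume that $\lambda_i<0$. If $\lambda_i>0$, all blocks in $[i,j]$ are unstable and the exceptional value $\nu=\gamma/2$ does not occur. Reversing time and the order of the blocks then reduces the problem to the case treated here.

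\smallskip
\emph{Step 2: a linear estimate.}
Fix a solution $x(\cdot)$ of \eqref{lin} in $E_{[i,j]}$ that meets $\cB$ and has $x_i\ne0$ and $x_j\ne0$. By \eqref{mono} each $|x_m(\tau)|$ is monotone. So the set of times at which $x(\tau)\in\cB$ is an interval $J=(t_0,t_1)$, with $t_0$ finite and $t_1\le\infty$. For $t,\tau\in J$, and for every nonzero component $x_m$, \eqref{mono} gives
\begin{equation}\label{times}
\tau-t_0\le\tfrac2\gamma N_i(x(\tau)),\qquad|N_m(x(\tau))-N_m(x(t))|\le L|\tau-t| ,
\end{equation}
where $L=\max|\lambda_m|+\gamma$. By \eqref{hyp}, the following relations hold up to factors $O(\Lambda(|\tau-t|)^n)$ in both directions:
\begin{equation}\label{rates}
|x_m(\tau)|\approx e^{\lambda_m(\tau-t)}|x_m(t)|,\qquad\Omega(x(\tau))\approx e^{\nu(\tau-t)}\Omega(x(t)).
\end{equation}

Let $\mu=\lambda_i+\lambda_j$, and let $\Pi$ be the projection onto the sum of the $E_m$ with $\lambda_m\le\mu$. The remaining blocks have $\lambda_m\ge\mu+\gamma$. Put
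\[
(\cK h)(t)=\int_{t_0}^tT(t,\tau)\Pi h(\tau)\,d\tau-\int_t^{t_1}T(t,\tau)(\Id-\Pi)h(\tau)\,d\tau .
\]
Then $z=\cK h$ solves $z'=Az+h$. For $\bar\mu\in\{\mu,\mu+\gamma/2\}$ put
\[
W_n(\tau)=e^{\bar\mu(\tau-t_0)}\Lambda(\tau-t_0)^n,\qquad\|h\|_n=\sup_J|h|/W_n .
\]
We claim that
\begin{equation}\label{green}
\|\cK h\|_{n+2}\lesssim\|h\|_n,\qquad\big\|\cK(|x(\cdot)|h)\big\|_n\lesssim\|h\|_n .
\end{equation}
Let $\|h\|_n=1$. In both cases the second integral in $\cK$ is
\[
\lesssim W_n(t)\int_0^\infty\Lambda(s)^{n+1}e^{-\gamma s/2}\,ds\lesssim W_n(t).
\]
The first integral in $\cK h$ is
\[
\lesssim e^{\bar\mu(t-t_0)}\int_{t_0}^t\Lambda(t-\tau)\Lambda(\tau-t_0)^n\,d\tau\le W_{n+2}(t).
\]
In $\cK(|x|h)$ this integrand acquires the factor $|x(\tau)|\lesssim e^{-\gamma(\tau-t_0)/2}+e^{-\gamma(t-\tau)/2}$. The two resulting integrals are $O(\Lambda(t-t_0))$ and $O(\Lambda(t-t_0)^n)$, respectively. This proves \eqref{green}.

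\smallskip
\emph{Step 3: existence and \eqref{size}.}
The function $|x_m|\Lambda(N_m)^n$ is $O(|x_m|^{1/2})$ on $\cB$. So \eqref{size} for shorter intervals gives $|\bar y|\lesssim|x|$ and
\begin{equation}\label{sides}
|y^a-y^c|\lesssim|x_j|\Lambda(N_j)^n,\qquad|y^b-y^c|\lesssim|x_i|\Lambda(N_i)^n .
\end{equation}
For instance, if $i<j$, then $y^a-y^c=x_j+\sum_{i<i'\le j}g_{i'j}$. Let $\bar\varphi$ be $\varphi_{ij}$ with $\bar y$ in place of $y$. By \eqref{diff},
\[
|\bar\varphi|\lesssim\eta\,|x_i||x_j|\Lambda(N_i+N_j)^n .
\]
Take $\bar\mu=\mu$, and let $m_0$ be the value of $|x_i||x_j|\Lambda(N_i+N_j)^n$ at time $t_0$. By \eqref{times} and \eqref{rates}, for suitable $n'$ and $n''$ we have on $J$
\begin{equation}\label{convert}
|\bar\varphi|\lesssim\eta\,m_0W_{n'},\qquad
m_0W_{n'+2}\lesssim|x_i||x_j|\Lambda(N_i+N_j)^{n''}\lesssim|x| .
\end{equation}
Consider the equation
\begin{equation}\label{fix}
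z=\cK\big(\chi\bar\varphi+\chi[f(\bar y+z)-f(\bar y)]\big)
\end{equation}
on the ball $\|z\|_{n'+2}\le m_0$. On this ball $|\bar y|+|z|\lesssim|x|$, so
\[
|f(\bar y+z)-f(\bar y+\tilde z)|\lesssim\eta\,|x|\,|z-\tilde z| .
\]
By \eqref{green}, the right-hand side of \eqref{fix} has norm $O(\eta m_0)$ and Lipschitz constant $O(\eta)$. For small $\eta$ it is therefore a contraction of the ball. Its fixed point solves \eqref{eqz}, and we set $g_{ij}(\tau,x(\tau))=z(\tau)$. Estimate \eqref{size} follows from \eqref{convert}.

Let $g^{(0)}=0,g^{(1)},\dots$ be the Picard iterates of \eqref{fix}, regarded as functions of $(t,x)$. They all satisfy \eqref{size}, and
\begin{equation}\label{picard}
|g^{(p+1)}-g^{(p)}|\lesssim2^{-p}\eta\,|x_i||x_j|\Lambda(N_i+N_j)^n .
\end{equation}
Extend the integrands by zero outside $J$, where $\chi=0$. Dominated convergence shows that each iterate is continuous where $x_i\ne0$ and $x_j\ne0$, and \eqref{size} gives continuity at the other points. By \eqref{picard}, $g_{ij}$ is continuous.

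\smallskip
\emph{Step 4: proof of \eqref{der}.}
Since $p_\pm\lesssim1$ on $\cB$, the weight $\Omega=\Omega^l_{ij}$ is bounded and has the following properties.
\begin{itemize}
\item[(a)] If $\nu>0$ or $l=i$, then $|x_j|\lesssim\Omega$. Indeed, $\nu\le\lambda_j$ in the first case and $\nu=\lambda_j$ in the second. Likewise $|x_i|\lesssim\Omega$ if $\nu<0$ or $l=j$.
\item[(b)] If $\nu>0$ and $i<i'\le l$, then $\Omega^l_{i'j}(x_{[i',j]})\lesssim\Omega$, because the corresponding exponent is at least $\nu$. Likewise $\Omega^l_{ij'}(x_{[i,j']})\lesssim\Omega$ if $\nu<0$ and $l\le j'<j$.
\end{itemize}
Replace $g_{ij}$ by an iterate $g^{(p)}$ that is known to be $C^1$. Write $F,F^a,F^b,F^c$ for the values of $Df$ at $y,y^a,y^b,y^c$. Then
\[
\partial_l\varphi_{ij}=F\,\partial_lg^{(p)}+\mathcal R,\qquad|F|\lesssim\eta|x| .
\]
We claim that
\begin{equation}\label{rem}
|\mathcal R|\lesssim\eta\,\Omega\,\Lambda(N)^n .
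\end{equation}
If $i=j$, then $\mathcal R=F|_{E_i}$, and \eqref{rem} follows from (a). If $i<j$, then
\begin{equation}\label{R}
\mathcal R=(F-F^b)\partial_ly^b-(F^a-F^c)\partial_ly^c+(F-F^a)(\partial_ly^a-\partial_ly^c),
\end{equation}
and the same identity holds with $a$ and $b$ interchanged. By induction, $\partial_ly^a$, $\partial_ly^b$ and $\partial_ly^c$ are $O(\Lambda(N)^n)$.

Suppose that $l=i$, or that $i<l<j$ and $\nu>0$. By \eqref{sides}, \eqref{size} and (a),
\[
|F-F^b|+|F^a-F^c|\lesssim\eta|x_j|\Lambda(N)^n\lesssim\eta\,\Omega\,\Lambda(N)^n .
\]
Moreover,
\[
\partial_ly^a-\partial_ly^c=\sum_{i<i'\le l}\partial_lg_{i'j}.
\]
This sum is empty if $l=i$, and otherwise it is $O(\Omega\Lambda(N)^n)$ by induction and (b). So \eqref{R} gives \eqref{rem}. In the remaining cases, $l=j$ or else $i<l<j$ and $\nu<0$, we use the interchanged identity. The same argument then applies with $x_i$ in place of $x_j$ and with $\partial_ly^b-\partial_ly^c=\sum_{l\le j'<j}\partial_lg_{ij'}$. This proves \eqref{rem}.

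By (a) we always have $|x_i||x_j|\lesssim\Omega$. Hence the term $(\partial_l\chi)\varphi_{ij}$ also satisfies the bound in \eqref{rem}.

Let $v(\cdot)$ be a solution of \eqref{lin} in $E_l$, and put $\zeta^{(p)}(\tau)=\partial_lg^{(p)}(\tau,x(\tau))v(\tau)$. Differentiating the iteration gives
\begin{equation}\label{zeta}
\zeta^{(p+1)}=\cK\big(\chi F\zeta^{(p)}+h^{(p)}\big),\qquad|h^{(p)}|\lesssim\eta\,\Omega\,\Lambda(N)^n|v| .
\end{equation}
Take $\bar\mu=\nu+\lambda_l$, which is $\mu$ or $\mu+\gamma/2$. Let $m_1$ be the value of $\Omega\Lambda(N)^n|v|$ at time $t_0$. By \eqref{times} and \eqref{rates},
\[
|h^{(p)}|\lesssim\eta\,m_1W_{n'},\qquad m_1W_{n'+2}\lesssim\Omega\,\Lambda(N)^{n''}|v| .
\]
Now \eqref{green} gives
\[
\|\zeta^{(p+1)}\|_{n'+2}\le\tfrac12\|\zeta^{(p)}\|_{n'+2}+O(\eta m_1).
\]
So all iterates satisfy \eqref{der} with the same constants. These bounds give locally uniform integrable majorants for the differentiated integrands. This justifies \eqref{zeta} and shows, by induction on $p$, that each iterate is $C^1$.

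When $p$ increases by one, the changes in $F$ and $h^{(p)}$ contain the factor $|g^{(p+1)}-g^{(p)}|$, which is $O(2^{-p}\Omega\Lambda(N)^n)$ by \eqref{picard}. After increasing the exponents once more, we get in the same way
\[
\|\zeta^{(p+2)}-\zeta^{(p+1)}\|_{n'+2}\le\tfrac12\|\zeta^{(p+1)}-\zeta^{(p)}\|_{n'+2}+O(2^{-p}m_1).
\]
Thus the derivatives converge locally uniformly. This proves \eqref{der} and completes the induction.

\smallskip
\emph{Step 5: conclusion.}
Assertion (i) follows from \eqref{eqz}. Assertion (ii) follows from \eqref{size} for $q$ large, because $|x_m|\Lambda(N_m)^n\lesssim|x|\Lambda(\ln(4/|x|))^n$.

Put $c=\gamma/(2\max|\lambda_m|)$. Since $|\nu|\ge\gamma/2$, every weight $\Omega$ is $O(|x|^c)$. Hence, at points where all $x_m\ne0$,
\[
|D_xg(t,x)|\lesssim|x|^c\sum_{m=1}^r\Lambda(N_m)^n .
\]
Let $|x|,|\tilde x|\le R\le\delta_1:=1/(7\sqrt d)$ and $D=|x-\tilde x|>0$. In an orthonormal basis adapted to the blocks, put $z=x+3D(1,\dots,1)$. The segments $[x,z]$ and $[\tilde x,z]$ lie in the ball of radius $7\sqrt d\,R\le1$. Along each of them, every coordinate varies by an amount between $2D$ and $4D$. So each $x_m$ vanishes at most once on the segment, and the mean value of $\Lambda(N_m)^n$ over it is
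\[
\lesssim\frac1D\int_0^D\Lambda(\ln(4/\xi))^n\,d\xi\lesssim\Lambda(\ln(1/D))^n .
\]
Since $g$ is continuous, integrating $D_xg$ along the two segments gives (iii). \qed

\section{Wide spectral intervals}

We now drop the assumption that the spectral intervals are short.

\begin{theorem}\label{wide}
Let \eqref{lin} have a nonuniform strong exponential dichotomy. Divide $\{1,\dots,r\}$ into groups $I_1,\dots,I_p$ of consecutive indices, none containing both $k$ and $k+1$. Suppose that for every group $I$,
\begin{equation}\label{groups}
b_i-a_i<-b_{\max I}\quad(i\in I,\ i\le k),\qquad b_j-a_j<a_{\min I}\quad(j\in I,\ j>k).
\end{equation}
Let $\gamma_m$ be the length of the spectral gap between $I_m$ and $I_{m+1}$, put $b_*=\max\{|a_1|,|b_r|\}$, and let
\[
0<\alpha<\prod_{m=1}^{p-1}\min\{1,\gamma_m/b_*\}.
\]
If $f$ satisfies {\bf (F1)}--{\bf (F3)} with $\eta$ small enough, then \eqref{nl} has a linearization $H$, and there are $\varrho,\delta,C>0$, such that for $\Phi=H$ and $\Phi=G$, all $t$ and all $x,y\in V_t$,
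\[
\|\Phi(t,x)-x\|_t\le C\|x\|_t^{1+\varrho},\qquad\|\Phi(t,x)-\Phi(t,y)\|_t\le C\|x-y\|_t^\alpha .
\]
\end{theorem}

With the two groups $\{1,\dots,k\}$ and $\{k+1,\dots,r\}$, the hypotheses are exactly \eqref{old1} and \eqref{old2}. With one index in each group, \eqref{groups} becomes \eqref{new1}. The tools in the proof are classical: decoupling by invariant foliations (see \cite{AW,ZLZ}) and linearization of a contraction one block at a time (see \cite{Har,ZZJ}).

\begin{proof}
We normalize the system and absorb the small number $\kappa$ of Lemma \ref{normal} into $a_i$ and $b_i$. The distance between two solutions then changes at an exponential rate of at most $b_*+\eta$.

For a spectral gap $(b,a)$, let $\Pi$ be the projection onto the blocks below it. We include the gap $(-\infty,a_1)$, for which $\Pi=0$. Put $\cG(t,\tau)=T(t,\tau)\Pi$ for $t\ge\tau$ and $\cG(t,\tau)=-T(t,\tau)(\Id-\Pi)$ for $t<\tau$. Call a weight $W>0$ \emph{admissible} if $(\ln W)'$ stays in a compact subinterval of the gap. For such a weight, the operator $h\mapsto\int_\R\cG(\cdot,\tau)h(\tau)\,d\tau$ is bounded in the norm $\sup|h|/W$. It gives the only solution of $z'=Az+h$ with finite norm.

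\smallskip
\emph{Step 1: brackets.}
Fix a bounded gap $(b,a)$, its midpoint $\mu$, and a positive $\theta<\min\{1,(a-b)/b_*\}$. We claim that for any two solutions $y_1,y_2$ of \eqref{nl} there is a unique solution $y=[y_1,y_2]$ with
\[
y-y_1=O(e^{\mu t})\ \ (t\to+\infty),\qquad y-y_2=O(e^{\mu t})\ \ (t\to-\infty).
\]
We also claim that, at every time and with $R=|y_1|+|y_2|$,
\begin{equation}\label{br}
|y-(\Id-\Pi)y_1-\Pi y_2|\lesssim\eta\min\{1,R^\varrho\}\,|y_1-y_2|
\end{equation}
for a small $\varrho>0$, and that $y(t)$ is a $\theta$-H\"older function of $(y_1(t),y_2(t))$ on bounded sets, uniformly in $t$.

It suffices to work at time $0$. Let $y_*=y_1$ on $[0,\infty)$ and $y_*=y_2$ on $(-\infty,0)$, and put $u=y_2(0)-y_1(0)$. The conditions on $z=y-y_*$ amount to $z=O(e^{\mu t})$ on $\R$ and
\[
z(t)=\cG(t,0)u+\int_\R\cG(t,\tau)\big[f(y_*+z)-f(y_*)\big]\,d\tau .
\]
For small $\eta$ this is a contraction in each of the finitely many admissible norms that we use. With a new small $\kappa>0$, let $W_0(t)=e^{(b+\kappa)t}$ for $t\ge0$ and $W_0(t)=e^{(a-\kappa)t}$ for $t\le0$. Since $W_0\le e^{\mu t}$, the fixed points for these two weights agree, and $|z|\lesssim|u|W_0$. By \eqref{diff}, the integrand at $t=0$ is
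\[
\lesssim\eta\min\{1,Re^{(b_*+\eta)|\tau|}\}\,|u|\,e^{-(a-b-\kappa)|\tau|},
\]
which gives \eqref{br}.

Now take two pairs of initial values in a bounded set, at distance $D$ from each other. By \eqref{diff}, the corresponding expressions in square brackets differ by at most
\[
\eta|z-\tilde z|+O(D^\theta W_1),\qquad W_1(\tau)=e^{\theta(b_*+\eta)|\tau|}W_0(\tau).
\]
The weight $W_1$ is admissible if $\kappa$ and $\eta$ are small. Hence $|z-\tilde z|\lesssim D^\theta W_1$, which proves the claims.

\smallskip
\emph{Step 2: decoupling.}
Let $\mu_m$ be the midpoint of the gap between $I_m$ and $I_{m+1}$. Let $\cS_m$ be the set of solutions that are $O(e^{\mu_mt})$ at $+\infty$, and let $\cS_p$ be the set of all solutions. Let $\cM_m$ consist of the elements of $\cS_m$ that are $O(e^{\mu_{m-1}t})$ at $-\infty$, with $\cM_1=\cS_1$. Using the bracket for $\mu_{m-1}$, uniqueness in Step 1 shows that
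\[
\cS_m\to\cS_{m-1}\times\cM_m,\qquad y\mapsto([0,y],[y,0]),
\]
is a bijection with inverse $(\hat y,\check y)\mapsto[\check y,\hat y]$. Applying this $p-1$ times, we get a bijection $y\mapsto(y^1,\dots,y^p)$ onto $\cM_1\times\dots\times\cM_p$. At each time this map and its inverse are $\alpha$-H\"older on bounded sets. By \eqref{br}, $y=\sum y^m+O(|y|^{1+\varrho})$ near $0$.

\smallskip
\emph{Step 3: linearization of one group.}
Let $I=I_m=\{i_0,\dots,i_1\}$ be a stable group; unstable groups are treated by reversing time. Put $\bar b=b_{i_1}<0$. By \eqref{groups} we can choose $\nu_i$, $i\in I$, with
\[
\max\{b_{i-1},b_i+\bar b\}<\nu_i<a_i,
\]
where $b_0=-\infty$, and with $\nu_{i_0}>\mu_{m-1}$ if $m>1$. Let $x(\cdot)$ be a solution of \eqref{lin} in $E_{[i_0,i_1]}$. Starting from $y_{i_1+1}=0$ and going down, we define solutions
\[
y_i=y_{i+1}+x_i+z_i
\]
of \eqref{nl} by requiring $z_i=O(e^{\nu_it})$ on $\R$. With $\cG$ taken for the gap $(b_{i-1},a_i)$, this means
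\begin{equation}\label{zi}
z_i(t)=\int_\R\cG(t,\tau)\big[f(y_{i+1}+x_i+z_i)-f(y_{i+1})\big]\,d\tau .
\end{equation}
The definition does not depend on the origin of time, so we may assume that $|x(0)|\le R\le1$. Let $\tilde x$ be a second such solution, put $D=|x(0)-\tilde x(0)|$, and let $\Delta$ denote differences. We prove by downward induction that
\begin{equation}\label{zest}
|z_i(t)|\lesssim R^{1+\varrho}e^{\nu_it},\qquad|\Delta z_i(t)|\lesssim\eta De^{\nu_it}\qquad(t\in\R).
\end{equation}
The estimates for larger indices give $|y_{i+1}|\lesssim Re^{\bar bt}$ and $|\Delta y_{i+1}|\lesssim De^{\bar bt}$ for $t\ge0$, and $|\Delta y_{i+1}|\lesssim De^{\nu_it}$ for $t\le0$.

By \eqref{diff}, the square bracket in \eqref{zi} with $z_i=0$ is $O(R^2e^{(b_i+\bar b)\tau})$ for $\tau\ge0$ and $O(R^{1+\varrho}e^{(a_i-\varrho(b_*+\eta))\tau})$ for $\tau\le0$. For small $\varrho$, both are $O(R^{1+\varrho}e^{\nu_i\tau})$. The contraction principle gives $z_i$ and the first estimate in \eqref{zest}.

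For $\tau\ge0$ the arguments of $f$ in \eqref{zi} are $O(e^{\bar b\tau})$, and $x_i+z_i=O(e^{b_i\tau})$. So, by \eqref{diff}, the square brackets for $x$ and $\tilde x$ differ by at most $\eta|\Delta z_i|+O(\eta De^{(b_i+\bar b)\tau})$. For $\tau\le0$ they differ by at most
\[
\eta|\Delta z_i|+\eta|\Delta x_i|+2\eta|\Delta y_{i+1}|\le\eta|\Delta z_i|+O(\eta De^{\nu_i\tau}).
\]
This gives the second estimate in \eqref{zest}.

Put $G_m(t,x(t))=y_{i_0}(t)$. By \eqref{zest}, $y_{i_0}\in\cM_m$, $G_m(t,x)=x+O(|x|^{1+\varrho})$, and $G_m(t,\cdot)-\Id$ is $O(\eta)$-Lipschitz on the unit ball. Since all solutions in $E_{[i_0,i_1]}$ tend to $0$, the map $G_m$ is injective.

To see that $G_m$ is onto $\cM_m$, let $y\in\cM_m$. Then $y=[0,y]$ for the gap above $I$, so $y(t)\to0$ as $t\to+\infty$ by the bound $|z|\lesssim|u|W_0$ in Step 1. At a large time $t$, the contraction principle gives a small $x$ such that $G_m(t,x)$ and $y(t)$ have the same components in $E_{[i_0,i_1]}$. For $y_1,y_2\in\cM_m$ we have $[y_1,y_2]=y_2$ in the gap above $I$ and $[y_1,y_2]=y_1$ in the gap below it. By \eqref{br}, the components of $y_1-y_2$ outside $E_{[i_0,i_1]}$ are therefore $O(\eta|y_1-y_2|)$. Hence $G_m(t,x)=y(t)$.

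Thus $G_m(t,\cdot)$ is a bijection that is bi-Lipschitz near $0$. It is a homeomorphism because it intertwines the flows. The map $H(t,y(t))=\sum_mG_m^{-1}(t,y^m(t))$ has all the required properties.
\end{proof}

\section{Sharpness}

In both examples $\epsilon=0$ and all norms are Euclidean. The nonlinearities are cut off outside a small ball, so that {\bf (F1)}--{\bf (F3)} hold with $\eta$ as small as we wish. We fix disjoint intervals $[t_n,t_n+2n]$, $n\ge2$, at mutual distance at least $1$. A continuous function \emph{switches from $p_1$ to $p_2$} if it takes values between $p_1$ and $p_2$, equals $p_1$ on each $[t_n,t_n+n-1]$, equals $p_2$ on each $[t_n+n+1,t_n+2n]$, and is linear in between. The scalar equation with this coefficient has the interval between $p_1$ and $p_2$ as its spectrum.

\medskip
\noindent{\bf Example 1.} \emph{Let $\Sigma$ be a finite union of compact intervals, not containing $0$, that violates \eqref{new1}. Then there is a system in $\R^{r+1}$ with spectrum $\Sigma$ for which no linearization satisfies $C^{-1}|y|\le|H(t,y)|\le C|y|$ near $0$ uniformly in $t$.}

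After reversing time if necessary, $\Sigma$ has a component $[a,b]$ with $a\le2b<0$. Let $p$ switch from $b$ to $a$, and consider
\[
u'=p(t)u,\qquad v'=(a+b-p(t))v+u^2 .
\]
For each other component of $\Sigma$, add an uncoupled scalar linear equation with that spectrum.

Let $y$ be the solution with $u(t_n)=u_0$, a fixed small positive number, and with all other components zero at $t_n$. Then $|y(t)|\lesssim u_0e^{b(t-t_n)}$ for $t\ge t_n$. If $H$ is as above, $Hy$ obeys the same bound, so it has no components in the blocks above $[a,b]$. Over $[t_n,t_n+2n]$, the linear flow in the $(u,v)$-plane is multiplication by $e^{(a+b)n}$, and the lower blocks contract more. Hence $|y(t_n+2n)|\lesssim u_0e^{(a+b)n}$. On the other hand,
\[
v(t_n+2n)\ge u_0^2e^{(a+b)n}\int_0^{n-1}e^{(2b-a)\tau}\,d\tau\ge(n-1)u_0^2e^{(a+b)n}.
\]
This is a contradiction for large $n$.

Together with Theorem \ref{wide}, this shows that \eqref{new1} holds if and only if all systems with spectrum $\Sigma$ and small enough $\eta$ have a linearization as in that theorem, for some $\alpha>0$.

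\medskip
\noindent{\bf Example 2.} \emph{Let $0\le w\le1/2$, let $p$ switch from $-1-w$ to $-1+w$, and consider}
\[
u'=-2u,\qquad v'=p(t)v+uz,\qquad z'=z .
\]
\emph{Suppose that a linearization and its inverse are $\alpha$-H\"older near $0$, uniformly in $t$, where $0<\alpha\le1$. Then $\alpha<1$ and $\alpha\le1-w/8$.}

Here \eqref{hyp} holds with $(\lambda_1,\lambda_2,\lambda_3)=(-2,-1,1)$. For $w=0$ this is the flow version of Hartman's example \cite{Har}.

Shift time so that $t_n=0$, and fix a small $\rho>0$. Put $u=\rho e^{-2\tau}$ and $z=\rho e^{\tau-2n}$. On $[0,2n]$ consider the four solutions
\[
Y^u=(u,0,0),\quad Y^z=(0,0,z),\quad Y^0=(u,v^0,z),\quad Y^1=(u,v^1,z),
\]
where $v^0(0)=0$ and $v^1(2n)=0$. Let $E(\tau)=\exp\int_0^\tau p$, which is comparable to $e^{-\tau-w\min\{\tau,2n-\tau\}}$. Then $v^0-v^1=Z_nE$, where $Z_n$ is comparable to $e^{-2n}\int_0^ne^{w\tau}d\tau$. Since $|v^0|,|v^1|\le Z_nE$, all four solutions stay near $0$ on $[0,2n]$.

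Let $X^u,X^z,X^0,X^1$ be their images under $H$. At time $0$, both $Y^0-Y^u$ and $Y^z$ are $O(e^{-2n})$. At time $2n$, both $Y^1-Y^z$ and $Y^u$ are $O(e^{-4n})$. Therefore
\[
|X^0-X^u-X^z|(0)\lesssim e^{-2\alpha n},\qquad|X^1-X^u-X^z|(2n)\lesssim e^{-4\alpha n}.
\]
Transport the second components of these two linear solutions to time $n$ and subtract. For $V=X^0-X^1$ this gives
\[
|V_2(n)|\lesssim e^{-(4\alpha-1+w)n}.
\]
Transporting $V_1$ from time $0$ and $V_3$ from time $2n$ gives
\[
|V_1(n)|\lesssim e^{-2n}Z_n^\alpha,\qquad|V_3(n)|\lesssim e^{-n}(e^{-2n}Z_n)^\alpha ,
\]
and both are smaller than the bound for $V_2(n)$. Since $G$ is $\alpha$-H\"older, $Z_nE(n)\lesssim|V(n)|^\alpha$, that is,
\[
e^{-(3+w)n}\int_0^ne^{w\tau}\,d\tau\lesssim e^{-\alpha(4\alpha-1+w)n}.
\]
For $w=0$ this excludes $\alpha=1$. For $w>0$ it gives $\alpha(4\alpha-1+w)\le3$, and hence $\alpha\le1-w/8$.

\end{document}
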